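\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\HR}{{\cal H}_R}
\newcommand{\PP}{{\cal P}}
\newcommand{\NN}{{\cal N}}
\newcommand{\YY}{{\cal Y}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\pf}{\noindent{\it Proof:} }
\newcommand{\fin}{\hfill$\Box$\medskip}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\title{Optimal lists of finite dimensional comodules over the Hopf algebra of rooted trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The Hopf algebra $\HR$ of rooted trees encodes the combinatorics of renormalization (\cite{Kreimer,Connes}). Its finite-dimensional comodules were classified by Foissy in \cite{Foissy}. Such a comodule has a type $c=(c_0,\ldots,c_k)$, a sequence of positive integers whose sum is its dimension. The comodules of type $c$ correspond to the orbits of a parabolic group on a set of reduced families of primitive elements. The structure of $\HR$ is better understood today (\cite{Chapoton,BFT,FP}). As far as we know, however, the classification has remained in this form, in which every non-trivial comodule is described by infinitely many families.

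To choose among these families is a problem of simultaneous conjugation of matrices. Belitski\u{\i}'s algorithm (see \cite{Sergeichuk}) picks one representative over an algebraically closed field, but it uses a total order on the field, so it is not algebraic. The rational invariants of \cite{BF}, which complete those of \cite{Friedland}, separate the orbits without giving representatives. For nilpotent matrices of order 3, representatives are given in \cite{DM}. On the negative side, pairs of matrices of order 2 have no normal form (a question of Kontsevich; see the introduction of \cite{BF}), and Brauer classes obstruct universal families of stable quiver representations (\cite{RS,HS}).

We determine here, for every type, exactly how much of the redundancy of the classification can be removed. A list is a set of reduced families, defined by polynomial equations and inequations, in which every complex comodule of type $c$ occurs. Our main result (theorem \ref{main}) gives a list, defined over $\Q$, in which no comodule occurs more than
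$$\delta(c)=\max\left\{\gcd(a^1)\cdots\gcd(a^t)\ /\ c=a^1+\ldots+a^t\right\}$$
times, and shows that no list does better. Here each $a^i$ is a type which is $(1)$ or has at least two terms. For all the comodules of dimension $n$, the optimum is the largest product of positive integers with sum $\lfloor n/2\rfloor$, which is of order $3^{n/6}$. We also find all the integers $r$ for which the comodules $C^{\oplus r}$, with $C$ of type $c$, can be listed without repetition. This classifies the comodules of any type with no quotient by a group.

The last section returns to the field $\Q$. We prove (theorem \ref{dicho}) that the comodules of a non-trivial type $c$ have a normal form given by rational formulas if and only if $c_0=1$, or $\min(c_0,c_1)\leq2$ and one of $c_1,\ldots,c_k$ is odd. For every other type, a normal form of any kind is at least as hard to compute as the factorization of integers. Over finite fields, in contrast, tuples of matrices have normal forms computable in randomized polynomial time (\cite{QS}).

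\section{Preliminaries}

The algebra $\HR$ is the polynomial algebra over $\Q$ on the rooted trees, and its coproduct is the sum over admissible cuts. For non-empty forests $M$ and $N$, $M\top N$ is the average of the forests obtained by grafting $M$ on a vertex of $N$. Iterated products $\top$ are bracketed from the left. The space $Prim(\HR)$ is infinite-dimensional, and we fix any basis $(p_l)_{l\geq1}$ of it. The only other property of $\HR$ that we need is the following.

\begin{theo}[\cite{Foissy}, 4.3, 4.4 and 7.2]
The unit and the elements $p_{l_1}\top\ldots\top p_{l_j}$ form a basis of $\HR$, in which the coproduct is the deconcatenation of words.
\end{theo}

All our fields are subfields of $\C$. A {\it comodule over $K$} is a finite-dimensional left $K\otimes\HR$-comodule. By the theorem, it is the same thing as a $K$-vector space $C$ with endomorphisms $x_l$, almost all zero, whose sufficiently long products vanish:
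$$\Delta_C(v)=1\otimes v+\sum_{j\geq1}\ \sum_{l_1,\ldots,l_j}p_{l_1}\top\ldots\top p_{l_j}\otimes x_{l_j}\cdots x_{l_1}(v).$$
The morphisms are the linear maps which commute with the $x_l$. In particular the Krull--Schmidt theorem holds. We write $C^r$ for $C^{\oplus r}$.

Put $C_{-1}=(0)$ and $C_j=\{v\in C\ /\ x_l(v)\in C_{j-1}\ \forall l\}$. The {\it type} of $C$ is the sequence $c=(c_0,\ldots,c_k)$ of the non-zero dimensions $c_j=\dim(C_j/C_{j-1})$. We call type any finite non-empty sequence of positive integers. Types are added term by term, after completion by zeros on the right. The type of a direct sum is then the sum of the types.

Let $n=c_0+\ldots+c_k$. A tuple $x=(x_l)$ of matrices of order $n$, almost all zero, is a {\it reduced family of type $c$} if the matrix $\sum p_lx_l$, cut into blocks of sizes $c_0,\ldots,c_k$, is strictly block upper triangular, and each block just above the diagonal has linearly independent columns. This says that $x$ defines a comodule $C_x=K^n$ whose flag $(C_j)$ is the standard flag of type $c$. Let $G_c\subset GL_n$ be the stabilizer of this flag.

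\begin{theo}[\cite{Foissy}, 6.5 to 6.7]
The map $x\mapsto C_x$ induces a bijection between the $G_c(K)$-orbits of reduced families of type $c$ and the isomorphism classes of comodules of type $c$ over $K$.
\end{theo}

This is stated in \cite{Foissy} for $K=\Q$. It holds for any $K$, because isomorphisms preserve the flags. Moreover, two comodules over $K$ which become isomorphic over $\C$ are isomorphic over $K$. Indeed, the morphisms are the solutions of a linear system over $K$, the determinant is a non-zero polynomial on this space, and $K$ is infinite.

We denote by $\PP_c^m$ the set of complex reduced families of type $c$ such that $x_l=0$ for $l>m$. It is a Zariski open subset of a finite-dimensional vector space. Orbits are taken under $G_c=G_c(\C)$.

A subset of $\C^N$ is {\it constructible over $K$} if it is a finite union of sets defined by polynomial equations and inequations with coefficients in $K$. By Chevalley's theorem, this property is preserved by images under morphisms defined over $K$. There are countably many constructible sets over $\Q$. We shall use the following standard compactness property.

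\begin{lem}\label{compact}
A decreasing sequence of non-empty constructible subsets of $\C^N$ has a non-empty intersection. Hence every countable cover of a constructible set by constructible sets has a finite subcover.
\end{lem}

\pf the Zariski closures of the sets are eventually constant. Let $Z$ be an irreducible component of their limit. Each set contains a dense open subset of $Z$, and $Z$ is not a countable union of proper closed subsets. The second point follows by taking complements. \fin

Finally, the group $\Aut(\C)$ of field automorphisms acts on the entries of the families. If $C\approx C_x$ is a complex comodule, we put $C^\sigma=C_{\sigma x}$, which is well defined up to isomorphism. Recall that a point $y\in\C^N$ has exactly $[K(y):K]$ images under $\Aut(\C/K)$ if it is algebraic over $K$, and infinitely many otherwise. Recall also that an isomorphism between finitely generated subfields of $\C$ extends to an automorphism of $\C$.

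\section{Decompositions of a type}

\begin{defi}
\textnormal{A {\it decomposition} of a type $c$ is an expression $c=a^1+\ldots+a^t$, where each $a^i$ is a type which is $(1)$ or has at least two terms. Let $\gcd(a)$ be the greatest common divisor of the terms of $a$. We denote by $\delta(c)$ the largest value of $\prod_i\gcd(a^i)$ over the decompositions of $c$. We denote by $\nu(c)$ the least common multiple of all the $\gcd(a^i)$ which occur in these decompositions.}
\end{defi}

A comodule whose type has one term is trivial. So the types of the indecomposable summands of a comodule form a decomposition of its type.

Let $\mu(s)$ be the largest product of positive integers with sum $s$. This function is non-decreasing, and its values are classical: $\mu(1)=1$ and, for $j\geq0$,
$$\mu(3j)=3^j,\qquad\mu(3j+2)=2\cdot3^j,\qquad\mu(3j+4)=4\cdot3^j.$$

\begin{prop}\label{types}
If $k=0$, then $\delta(c)=1$. Suppose $k\geq1$, and let $s=\min(c_0,c_1)$. Then $\mu(s-1)\leq\delta(c)\leq\mu(s)$, and the following are equivalent:
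\begin{enumerate}
\item $\delta(c)>1$;
\item either $s\geq3$, or $c_0\geq2$ and $c_1,\ldots,c_k$ are all even;
\item $c=2a+b$, where $a$ is a type with at least two terms, and $b$ is a type or zero.
\end{enumerate}
\end{prop}

\pf the case $k=0$ is clear. If $a^i\neq(1)$, then $\gcd(a^i)\leq\min(a^i_0,a^i_1)$. The sum of these gcd's is therefore at most $s$, so $\delta(c)\leq\mu(s)$. If $d_1+\ldots+d_t=s-1$, then $c-\sum(d_i,d_i)$ is a type with at least two terms, so $\delta(c)\geq\mu(s-1)$.

$1\Rightarrow2$: let $a$ be a part of a decomposition, with $\gcd(a)\geq2$. Then $s\geq2$. Suppose $s=2$, so that $\gcd(a)=2$. If $c_0=2$, there is no other part. If $c_1=2$, all the other parts are $(1)$. In both cases $c_j=a_j$ is even for $j\geq1$.

$2\Rightarrow3$: take $a=(1,1)$ in the first case, and $a=(1,c_1/2,\ldots,c_k/2)$ in the second.

$3\Rightarrow1$: add the part $2a$ to any decomposition of $b$. \fin

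{\it Example:} $\delta(2,3)=1$, whereas $\delta(3,2)=2$ because $(3,2)=(2,2)+(1)$. One has $\delta(6,6)=9$, attained by $(3,3)+(3,3)$, and $\nu(6,6)=60$.

\section{Fields of definition of a comodule}

In this section $C$ is a complex comodule. It is {\it defined over $L$} if it is isomorphic to $\C\otimes_LT$ for a comodule $T$ over $L$. Equivalently, $C\approx C_y$ for a reduced family $y$ with entries in $L$.

\begin{lem}\label{moduli}
There is a unique subfield $K_C$ such that $C^\sigma\approx C$ if and only if $\sigma\in\Aut(\C/K_C)$. It is finitely generated, and it is contained in every field of definition of $C$. Moreover, $C$ is defined over a finite extension of $K_C$.
\end{lem}

\pf let $O\subset\PP_c^m$ be the orbit which represents $C$. Let $K_C$ be generated by the coefficients of a reduced Gr\"obner basis of the ideal of its closure $\overline O$. Then $\sigma$ fixes $K_C$ pointwise if and only if $\sigma\overline O=\overline O$. An orbit is open in its closure, so this is equivalent to $\sigma O=O$. Every subfield $L$ is the fixed field of $\Aut(\C/L)$. This gives the uniqueness, and also $K_C\subset L$ when $C$ is defined over $L$. Finally, the points algebraic over $K_C$ are dense in $\overline O$, so one of them lies in $O$. \fin

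\begin{defi}
\textnormal{$K_C$ is the {\it field of moduli} of $C$. We denote by $\deg(C)$ the smallest value of $[L:K_C]$ over the fields of definition $L$ of $C$.}
\end{defi}

Note that $\deg(C^\sigma)=\deg(C)$, and that $K_{C^r}=K_C$ by the Krull--Schmidt theorem. We shall use restriction of scalars. If $y$ has entries in a finite extension $F$ of $K$, then $F^n$ is a comodule over $K$, and
\begin{equation}\label{res}
\C\otimes_KF^n\approx\bigoplus_\tau C_{\tau y},
\end{equation}
where $\tau$ runs over the $K$-embeddings of $F$ into $\C$.

The next two lemmas are quantitative forms of the descent argument of Benson and Reichstein \cite{BR}, who work over fields for which no Brauer class occurs. For stable quiver representations, the divisibility used in the first proof is in \cite{HS}.

\begin{lem}\label{indec}
Let $S$ be an indecomposable complex comodule of type $a$, and let $d=\gcd(a)$. Then $\deg(S)\leq d$, and $S^d$ is defined over $K_S$.
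\end{lem}

\pf put $K=K_S$. By \ref{moduli} and (\ref{res}), some multiple of $S$ comes from a comodule over $K$. Let $T$ be an indecomposable summand of the latter. Then $\C\otimes_KT\approx S^e$ for some $e\geq1$.

The algebra $\End(T)$ is local. By Wedderburn's principal theorem, it is the direct sum of its radical and of a division subalgebra $D$. As we are in characteristic zero, $\C\otimes_KD$ is the quotient of $\End(S^e)$ by its radical, that is to say $M_e(\C)$. So $D$ has centre $K$ and dimension $e^2$. It acts on each quotient $T_j/T_{j-1}$, whose dimension over $K$ is $ea_j$. Hence $e^2$ divides $ea_j$ for all $j$, so $e$ divides $d$. This proves the second point.

Let $L$ be a maximal subfield of $D$, so that $[L:K]=e$. We embed it into $\C$ over $K$. The $x_l$ are $L$-linear, so $T$ is a comodule over $L$. Now $\C\otimes_LT$ is a direct summand of $\C\otimes_KT\approx S^e$, and it has the same dimension as $S$. It is therefore isomorphic to $S$, and $\deg(S)\leq e\leq d$. \fin

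\begin{lem}\label{sum}
Let $S_1,\ldots,S_t$ represent the distinct isomorphism classes of indecomposable summands of $C$. Then for all $r\geq1$,
$$\deg(C^r)\leq\deg(S_1^r)\cdots\deg(S_t^r).$$
\end{lem}

\pf put $K=K_C$, $\Gamma=\Aut(\C/K)$ and $U_i=S_i^r$, and write $C^r\approx\bigoplus U_i^{n_i}$. By the Krull--Schmidt theorem, $\Gamma$ permutes the classes of the $U_i$ and preserves the multiplicities $n_i$. In each orbit of this action choose one index $i$, and a family $y_i$ representing $U_i$, with $[\Q(y_i):K_{U_i}]=\deg(U_i)$. Let $\Omega$ be the union of the sets $\Gamma y_i$. For $1\leq j\leq t$, let $\Omega_j$ be the non-empty set of the elements of $\Omega$ which represent $U_j$.

If $i$ is a chosen index, the elements of $\Omega_i$ are images of $y_i$ under $\Aut(\C/K_{U_i})$, so $|\Omega_i|\leq\deg(U_i)$. As $\Gamma$ permutes the $\Omega_j$, the same inequality holds for every index. In particular $\Omega$ is finite, and the entries of its elements generate a finite Galois extension $F$ of $K$.

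The group $\Gal(F/K)$ is a quotient of $\Gamma$. It acts on the subsets of $\Omega$ which contain exactly one element $z_j$ of each $\Omega_j$. Let $Z$ be such a subset, and let $\Gal(F/L)$ be its stabilizer. Then
$$[L:K]\leq\prod_j|\Omega_j|\leq\prod_j\deg(U_j).$$
For $z\in Z$, we apply (\ref{res}) to the extension $L(z)/L$. It shows that the direct sum of the $C_{z'}$, for $z'$ in the $\Gal(F/L)$-orbit of $z$, is defined over $L$. The multiplicities are constant on these orbits, so $\bigoplus C_{z_j}^{n_j}\approx C^r$ is defined over $L$. \fin

The two lemmas and the definitions of $\delta$ and $\nu$ give at once:

\begin{prop}\label{degree}
If $C$ has type $c$, then $\deg(C)\leq\delta(c)$. If $\nu(c)$ divides $r$, then $\deg(C^r)=1$.
\end{prop}

\section{Construction of lists of comodules}

\begin{defi}
\textnormal{Let $\YY$ be a $G_c$-stable constructible subset of $\PP_c^m$. A {\it list} for $\YY$ is a constructible subset $\NN\subset\YY$ which meets every orbit of $\YY$. Its {\it redundancy} is the supremum of $|\NN\cap O|$ over the orbits $O$.}
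\end{defi}

Besides $\PP_c^m$ itself, we shall consider the set $\PP_c^m[r]$ of the $y\in\PP_{rc}^m$ such that $C_y\approx C^r$ for a comodule $C$ of type $c$. It is constructible over $\Q$, as the image of $G_{rc}\times\PP_c^m$ under $(g,x)\mapsto g(x\otimes I_r)g^{-1}$. Its orbits are in bijection with those of $\PP_c^m$.

\begin{prop}\label{lists}
Let $\YY$ be $G_c$-stable and constructible over $\Q$. Suppose that $\deg(C_x)\leq R$ for all $x\in\YY$. Then $\YY$ has a list of redundancy at most $R$, constructible over $\Q$.
\end{prop}

\pf call a subset of $\YY$ {\it thin} if it is constructible over $\Q$ and has at most $R$ points on each orbit. We first show that every orbit $O$ meets a thin set.

Choose $y\in O$ with $[\Q(y):K_{C_y}]\leq R$. Enumerate the subsets of $\YY$ which contain $y$ and are constructible over $\Q$, and let $E_j$ be the intersection of the first $j$ of them. A point of $\bigcap E_j$ satisfies exactly the same polynomial equations over $\Q$ as $y$. It is therefore of the form $\sigma y$, with $\sigma\in\Aut(\C)$.

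Suppose that no $E_j$ is thin. The $(R+1)$-tuples of distinct points of $E_j$ lying on a common orbit then form a non-empty constructible set, which decreases with $j$. By \ref{compact}, there are distinct points $\sigma_0y,\ldots,\sigma_Ry$ on a common orbit. The points $\sigma_0^{-1}\sigma_iy$ lie in $O$, so each $\sigma_0^{-1}\sigma_i$ fixes $K_{C_y}$. Thus $y$ has $R+1$ images under $\Aut(\C/K_{C_y})$, which contradicts its choice.

So the sets $G_c.E$, with $E$ thin, form a countable cover of $\YY$. By \ref{compact}, finitely many thin sets $E^{(1)},\ldots,E^{(h)}$ are enough. The set
$$\NN=\bigcup_{i=1}^h\Big(E^{(i)}\setminus\bigcup_{j<i}G_c.E^{(j)}\Big)$$
meets an orbit $O$ in $O\cap E^{(i)}$, where $i$ is the first index for which this intersection is non-empty. \fin

\noindent{\it Remarks:}
\begin{enumerate}
\item To be a list of redundancy at most $R$ is a first-order property over $\C$, hence a decidable one. So $\NN$ can be found by an algorithm. We do not bound the size of its equations.
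\item For a given type, one list takes care of the whole space $Prim(\HR)$. Indeed, there are at most $n^2$ indices $l$ such that $x_l$ is not a linear combination of the preceding matrices. These indices are constant on an orbit, and so are the coefficients which express the other matrices. Hence a list for $\PP_c^{n^2}$ gives one for every $\PP_c^m$, with no larger redundancy.
\end{enumerate}

\section{Optimal classification of the finite-dimensional $\HR$-comodules}

The lower bounds come from the generic tensor products of cyclic algebras, familiar from Amitsur's work \cite{Amitsur}. Let $d_1,\ldots,d_t$ be positive integers, let $\zeta_i$ be a primitive $d_i$-th root of unity, and let $K_0$ be a finitely generated field containing the $\zeta_i$. Choose $\alpha_1,\beta_1,\ldots,\alpha_t,\beta_t\in\C$, algebraically independent over $K_0$, and put
$$K=K_0(\alpha_1^{d_1},\beta_1^{d_1},\ldots,\alpha_t^{d_t},\beta_t^{d_t}).$$
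Let $D_i$ be the $K$-algebra generated by $X$ and $Y$, with the relations
$$X^{d_i}=\alpha_i^{d_i},\qquad Y^{d_i}=\beta_i^{d_i},\qquad XY=\zeta_iYX.$$
These relations are satisfied by the complex matrices $A_i,B_i$ defined by $A_ie_j=\alpha_i\zeta_i^je_j$ and $B_ie_j=\beta_ie_{j+1}$, for $j\in\Z/d_i\Z$.

\begin{lem}\label{cyclic}
\begin{enumerate}
\item Each $\sigma\in\Aut(\C/K)$ sends $(A_i,B_i)$ to a conjugate pair.
\item $D_i$ and $D_1\otimes_K\ldots\otimes_KD_t$ are division algebras, of dimensions $d_i^2$ and $(d_1\cdots d_t)^2$ over $K$.
\item Suppose that the direct sum of $r$ copies of $\bigoplus_i(A_i,B_i)$ is conjugate to a pair with entries in a finite extension $L$ of $K$. Then each $d_i$ divides $r[L:K]$. If $r=1$, then $d_1\cdots d_t$ divides $[L:K]$.
\end{enumerate}
\end{lem}

\pf 1. The automorphism $\sigma$ multiplies $A_i$ and $B_i$ by powers of $\zeta_i$. Conjugation by a suitable monomial in $A_i$ and $B_i$ has the same effect.

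2. Consider the skew polynomial ring over $K_0$ in $X_1,Y_1,\ldots,X_t,Y_t$, where $X_iY_i=\zeta_iY_iX_i$ and the other variables commute. It has no zero divisors, as one sees on the leading monomials. It is free of rank $(d_1\cdots d_t)^2$ over the central polynomial subring generated by the $X_i^{d_i}$ and the $Y_i^{d_i}$. Inverting the non-zero elements of this subring gives $\bigotimes D_i$. So this algebra is finite-dimensional and has no zero divisors, hence it is a division algebra. So are its subalgebras $D_i$.

3. Let $(X,Y)$ be the pair over $L$, and let $W_i=\ker(X^{d_i}-\alpha_i^{d_i})$. By algebraic independence, $\C\otimes_LW_i$ is the sum of the $r$ copies of $(A_i,B_i)$. So $W_i$ is an $L\otimes_KD_i$-module, of dimension $rd_i[L:K]$ over $K$, and this number is a multiple of $d_i^2$. If $r=1$, then $W_1\otimes_L\ldots\otimes_LW_t$ is a module over $\bigotimes D_i$. Its dimension over $K$ is $d_1\cdots d_t[L:K]$, and this number is a multiple of $(d_1\cdots d_t)^2$. \fin

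A {\it coding of sizes $(d_1,\ldots,d_t)$ in $\PP_c^m$} is a polynomial map with rational coefficients, which sends pairs of matrices $(X_i,Y_i)$ of orders $d_i$ to a family $x\in\PP_c^m$, and has the two following properties:
\begin{description}
\item[\it i)] the class of $C_x$ depends only on the conjugacy classes of the pairs;
\item[\it ii)] if $C_x^r$ is defined over $L$, then the direct sum of $r$ copies of $\bigoplus_i(X_i,Y_i)$ is conjugate to a pair with entries in $L$.
\end{description}

\begin{prop}\label{lower}
Suppose there is a coding of sizes $(d_1,\ldots,d_t)$ in $\PP_c^m$. Then every list for $\PP_c^m$ has redundancy at least $d_1\cdots d_t$. If $\PP_c^m[r]$ has a list of redundancy $1$, then each $d_i$ divides $r$.
\end{prop}

\pf let $\NN$ be a list for $\PP_c^m$. We choose $K_0$ large enough for $\NN$ to be constructible over $K_0$. Let $O$ be the orbit of the family which codes the pairs $(A_i,B_i)$. By {\it i)} and the first point of \ref{cyclic}, the non-empty set $\NN\cap O$ is stable under $\Aut(\C/K)$. We may suppose that it is finite. A point $y$ of this set then satisfies $[K(y):K]\leq|\NN\cap O|$. By {\it ii)} and the third point of \ref{cyclic}, $d_1\cdots d_t$ divides $[K(y):K]$.

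For a list of redundancy $1$ for $\PP_c^m[r]$, the same argument shows that the $r$-th multiple of the coded comodule is defined over $K$. So each $d_i$ divides $r$. \fin

\begin{lem}\label{coding}
Let $c=d_1a^1+\ldots+d_ta^t+b$, where the $a^i$ are types with at least two terms, and $b$ is a type or zero. If $m\geq3+\max_jc_j$, there is a coding of sizes $(d_1,\ldots,d_t)$ in $\PP_c^m$.
\end{lem}

\pf choose comodules $T^i$ of type $a^i$ and $T$ of type $b$, given by rational reduced families which involve only $p_4,\ldots,p_m$. For this it is enough to put distinct elements $p_l$ in the first row of each block just above the diagonal. Let $u_i$ be an elementary matrix of $T^i$, whose non-zero entry lies in the first of these blocks. On $T^i\otimes\C^{d_i}$ we put
$$x_1=u_i\otimes I,\qquad x_2=u_i\otimes X_i,\qquad x_3=u_i\otimes Y_i,$$
and for $l\geq4$ we let $x_l$ act on the first factor. This family is strictly block triangular. The operators $x_l$ with $l\geq4$ already make it reduced of type $d_ia^i$. Let $C$ be the direct sum of these comodules and of $\C\otimes T$, with its basis ordered according to the flag. It has type $c$, and {\it i)} is clear.

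In $C^r$ we have $\ker(x_1)\subset\ker(x_l)$ and $\mathrm{Im}(x_l)\subset\mathrm{Im}(x_1)$ for $l=2,3$. So the formulas
\begin{equation}\label{decode}
X(x_1v)=x_2v,\qquad Y(x_1v)=x_3v
\end{equation}
define two endomorphisms of $\mathrm{Im}(x_1)$. This pair is the sum of $r$ copies of $\bigoplus(X_i,Y_i)$. The two inclusions descend to any field of definition, and (\ref{decode}) is compatible with isomorphisms and extension of scalars. This proves {\it ii)}. \fin

We can now state the main result.

\begin{theo}\label{main}
Let $c=(c_0,\ldots,c_k)$ be any type.
\begin{enumerate}
\item For every $m$, $\PP_c^m$ has a list of redundancy at most $\delta(c)$, constructible over $\Q$. For $m\geq3+\max_jc_j$, every list for $\PP_c^m$ has redundancy at least $\delta(c)$.
\item If $\nu(c)$ divides $r$, then for every $m$, $\PP_c^m[r]$ has a list without repetition, constructible over $\Q$. For any other $r$ and for $m\geq3+\max_jc_j$, it has no list without repetition.
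\item Every complex comodule of type $c$ is defined over an extension of degree at most $\delta(c)$ of its field of moduli, and this bound is optimal.
\end{enumerate}
\end{theo}

\pf the lists exist by \ref{degree} and \ref{lists}. Take any decomposition of $c$. Write each part other than $(1)$ as $d_ia^i$, where $d_i$ is its gcd, and gather the parts $(1)$ into $b$. Then \ref{coding} and \ref{lower} give the negative statements of 1 and 2. The bound of 3 is \ref{degree}. A smaller bound would give, by \ref{lists}, lists which contradict 1. \fin

If the dimension is fixed instead of the type, we get the optimum for every number of primitive elements.

\begin{cor}\label{dimension}
Let $R(n,m)$ be the smallest integer $R$ such that $\PP_c^m$ has a list of redundancy at most $R$ for every type $c$ of sum $n$. Then
$$R(n,1)=1,\qquad R(n,2)=\mu(\lfloor n/3\rfloor),\qquad R(n,m)=\mu(\lfloor n/2\rfloor)\ \mbox{ for }m\geq3.$$
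\end{cor}

\pf for $m=1$ there are finitely many orbits, by Jordan's theorem. Below we put $(X,Y)=\bigoplus(X_i,Y_i)$, and we add a trivial summand if necessary to reach dimension $n$.

Let $m\geq3$. The upper bound follows from \ref{main} and \ref{types}. For $\sum d_i=\lfloor n/2\rfloor$, the matrices
$$x_1=\begin{pmatrix}0&I\\0&0\end{pmatrix},\qquad x_2=\begin{pmatrix}0&X\\0&0\end{pmatrix},\qquad x_3=\begin{pmatrix}0&Y\\0&0\end{pmatrix}$$
define a coding, by (\ref{decode}). So \ref{lower} gives the lower bound.

Let $m=2$, and let $S$ be indecomposable of type $a$, with $d=\gcd(a)$. Then $d$ divides $\dim S$. If $\dim S=d$, then $S$ is trivial. If $\dim S=2d$, then $a=(d,d)$, and $S$ is given by an indecomposable square pencil. By Kronecker's classification, this pencil is $(I,J_d(\lambda))$ or $(J_d(0),I)$, where $J_d(\lambda)$ is a Jordan block and $\lambda$ is determined by $S$. So $\lambda\in K_S$ and $\deg(S)=1$. By \ref{indec}, it follows that $\dim S\geq3\deg(S)$ whenever $\deg(S)>1$. The upper bound now comes from \ref{sum} and \ref{lists}. For $\sum d_i=\lfloor n/3\rfloor$, the matrices
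$$x_1=\begin{pmatrix}0&I&0\\0&0&I\\0&0&0\end{pmatrix},\qquad x_2=\begin{pmatrix}0&Y&0\\0&0&X\\0&0&0\end{pmatrix}$$
define a coding: apply (\ref{decode}) to $x_1^2$, $x_1x_2$, $x_2x_1$ in place of $x_1,x_2,x_3$. We conclude with \ref{lower}. \fin

\noindent{\it Remarks:}
\begin{enumerate}
\item In the list of the first point of \ref{main}, a comodule over $\Q$ is represented by families with entries in number fields of degree at most $\delta(c)$. The list of the second point attaches to it a single family, with rational entries, which determines it up to isomorphism.
\item For arbitrary pairs of complex matrices of order $n$ under conjugation, the smallest redundancy of a constructible list is $\mu(n)$. For the upper bound, start from a list for $\PP^3_{(n,n)}$. Keep the families whose upper right blocks $(M_1,M_2,M_3)$ have $M_1$ invertible, and take $(M_2M_1^{-1},M_3M_1^{-1})$. The lower bound is the proof of \ref{lower}, applied to $\bigoplus(A_i,B_i)$.
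\end{enumerate}

\section{Normal forms over $\Q$}

\begin{defi}
\textnormal{A {\it normal form} on $\PP_c^m(\Q)$ is any map $\Phi$ from this set into itself, constant on the $G_c(\Q)$-orbits, such that $\Phi(x)$ lies in the orbit of $x$. It is {\it algebraic} if $\PP_c^m(\Q)$ is covered by finitely many sets constructible over $\Q$, on each of which $\Phi$ is given by rational functions with rational coefficients. We use the same words for pairs of rational matrices under conjugation.}
\end{defi}

Running times are measured in the bit size of the entries, with $c$ and $m$ fixed. An algebraic normal form is then computable in polynomial time.

\begin{lem}\label{notalg}
The pairs of rational matrices of order $2$ have no algebraic normal form.
\end{lem}

\pf this is a version, for rational points only, of the known fact recalled in the introduction. Let $\Psi$ be such a normal form. For $\alpha,\beta\in\Q$, consider the pair
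$$\begin{pmatrix}\alpha&0\\0&-\alpha\end{pmatrix},\qquad\begin{pmatrix}0&\beta\\\beta&0\end{pmatrix}.$$
Outside a curve of the plane, its image under $\Psi$ is given by two matrices $X,Y$ of rational functions of $(\alpha,\beta)$. The four points $(\pm\alpha,\pm\beta)$ give conjugate pairs, and the rational points are Zariski dense. So $X$ and $Y$ have entries in $K=\Q(\alpha^2,\beta^2)$, where $\alpha,\beta$ are now indeterminates, and they satisfy $X^2=\alpha^2$, $Y^2=\beta^2$, $XY=-YX$. By \ref{cyclic}, $K^2$ is then a module over a division algebra of dimension $4$, which is absurd. \fin

The next proof ends with Rabin's observation \cite{Rabin} that two independent square roots modulo $N$ split $N$. R\'onyai \cite{Ronyai} related zero divisors in quaternion algebras to factorization, and Fortnow and Grochow \cite{FG} related canonical forms to factorization. The difficulty here is that a normal form can only be applied to an algebra which has already been split.

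\begin{prop}\label{factor}
Suppose that the pairs of rational matrices of order $2$ have a normal form $\Psi$ computable in polynomial time. Then integers can be factored by a randomized algorithm in expected polynomial time.
\end{prop}

\pf primes and perfect powers are recognized in polynomial time. So it is enough to find a proper divisor of a large odd integer $N$ which has at least two distinct prime factors. Let $h$ be the number of square roots of $1$ modulo $N$. Then $4\leq h\leq2\sqrt N$.

{\it First step: choice of two primes.} Let $\Pi$ be the set of the primes $q<4N$ such that $q\equiv3\ (\mathrm{mod}\ 4)$ and $q\nmid N$. By the prime number theorem modulo $4$, $|\Pi|\sim2N/\log N$. Choose $q_1\in\Pi$ and $\rho\in(\Z/N\Z)^*$, uniformly and independently. Let $q_2$ be the integer such that
$$0<q_2<4N,\qquad q_2\equiv3\ (\mathrm{mod}\ 4),\qquad q_2\equiv q_1\rho^2\ (\mathrm{mod}\ N).$$
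We start again unless $q_2\in\Pi$ and $q_2\neq q_1$. The set $\Pi$ injects into $(\Z/N\Z)^*$. Let $n_1,\ldots,n_h$ be the numbers of its elements in the $h$ classes modulo squares. By the Cauchy--Schwarz inequality, the probability of success is
$$\sum_{j=1}^h\frac{n_j}{|\Pi|}\cdot\frac{n_j-1}{\varphi(N)/h}\ \geq\ \frac{|\Pi|-h}{\varphi(N)},$$
which is at least $1/\log N$ for large $N$.

{\it Second step: a point on a conic.} As $-1$ is not a square modulo $q_2$, there is a unique sign $\epsilon$ such that $\epsilon q_1N$ is a square modulo $q_2$. The reciprocity law for Jacobi symbols gives
$$\Big(\frac{-q_2}{q_1}\Big)=\Big(\frac{q_1}{q_2}\Big),\qquad\Big(\frac{\epsilon N}{q_1}\Big)=\Big(\frac{\epsilon N}{q_2}\Big).$$
So $-\epsilon q_2N$ is a square modulo $q_1$. Square roots modulo $q_1$ and $q_2$ are obtained by exponentiation. Thus we can compute $\rho_1$ and $\rho_2$ such that $q_2\rho_1^2\equiv-\epsilon N\ (\mathrm{mod}\ q_1)$ and $q_1\rho_2^2\equiv\epsilon N\ (\mathrm{mod}\ q_2)$.

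We now follow the classical proof of Legendre's theorem. The form
$$f(u,v,w)=q_1u^2-q_2v^2-\epsilon Nw^2$$
is divisible by $q_1q_2N$ on the sublattice of $\Z^3$, of index $q_1q_2N$, defined by
$$u\equiv\rho v\ (\mathrm{mod}\ N),\qquad v\equiv\rho_1w\ (\mathrm{mod}\ q_1),\qquad u\equiv\rho_2w\ (\mathrm{mod}\ q_2).$$
Up to its sign and the order of the variables, $f$ is $g=e_1z_1^2+e_2z_2^2-e_3z_3^2$, with $e_i>0$ and $e_1e_2e_3=q_1q_2N$. By Minkowski's theorem on linear forms, the lattice has a non-zero point such that
$$z_1^2\leq e_2e_3,\qquad z_2^2<e_1e_3,\qquad z_3^2<e_1e_2.$$
Such a point is found in polynomial time, since integer linear programming in a fixed dimension is polynomial (\cite{Lenstra}). At this point $g$ is $0$ or $e_1e_2e_3$. In the second case, $g$ vanishes at
$$(z_1z_3+e_2z_2,\ z_2z_3-e_1z_1,\ z_3^2+e_1e_2).$$
So we obtain a non-trivial zero $(u,v,w)$ of $f$. We have $w\neq0$, because $q_1q_2$ is not a square.

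{\it Third step: use of the normal form.} In $\Q(\sqrt{q_1q_2})\approx\Q^2$, the element $\theta=(q_1u+v\sqrt{q_1q_2})/w$ has norm $\epsilon q_1N$. Let $X$ be the multiplication by $\sqrt{q_1q_2}$, and let $Y(\xi)=\theta\bar\xi$, where $\bar\xi$ is the Galois conjugate. Then
$$X^2=q_1q_2,\qquad Y^2=\epsilon q_1N,\qquad XY=-YX.$$
These relations define a quaternion algebra, whose modules of dimension $2$ are all isomorphic. So $(X',Y')=\Psi(X,Y)$ depends only on $(N,q_1,q_2)$, and not on $\rho$.

Let $\xi=(1,0)$. As $X'$ has no rational eigenvalue, we can write $Y'\xi=(\lambda+\lambda'X')\xi$ with $\lambda,\lambda'\in\Q$. Applying $Y'$ gives $\lambda^2-q_1q_2\lambda'^2=\epsilon q_1N$, that is to say $f(\lambda/q_1,\lambda',1)=0$. Clearing denominators, we get a primitive integral zero $(u',v',w')$ of $f$ which depends only on $(N,q_1,q_2)$.

If $\gcd(u',N)$ or $\gcd(v',N)$ is different from $1$ and $N$, we are done. Otherwise they are equal, since $q_1u'^2\equiv q_2v'^2\ (\mathrm{mod}\ N)$. They cannot both be $N$, for then $N$ would divide $w'^2$ and the zero would not be primitive. So $\rho'=u'/v'$ is a square root of $q_2/q_1$ modulo $N$. Conditionally on $(q_1,q_2)$, $\rho'$ is fixed, while $\rho$ is uniform among the $h\geq4$ square roots of $q_2/q_1$. With probability at least $1/2$ we have $\rho\neq\pm\rho'$, and then $\gcd(\rho-\rho',N)$ is a proper divisor of $N$. \fin

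\begin{theo}\label{dicho}
Let $c=(c_0,\ldots,c_k)$ be a type.
\begin{enumerate}
\item Suppose that $k=0$, or that $c_0=1$, or that $\min(c_0,c_1)\leq2$ and one of $c_1,\ldots,c_k$ is odd. Then $\PP_c^m(\Q)$ has an algebraic normal form for every $m$.
\item In all the other cases, let $m\geq3+\max_jc_j$. Then $\PP_c^m(\Q)$ has no algebraic normal form. If it has any normal form computable in polynomial time, then integers can be factored in expected polynomial time.
\end{enumerate}
\end{theo}

\pf 1. By \ref{types}, $\delta(c)=1$. Let $\NN$ be the list given by \ref{main}. For $x\in\PP_c^m$, let $\Phi(x)$ be the unique point of $\NN$ on the orbit of $x$. It is fixed by $\Aut(\C/\Q(x))$, so its entries lie in $\Q(x)$. For a tuple $F$ of rational functions over $\Q$, the set of the $x$ where $F(x)$ is defined and equal to $\Phi(x)$ is constructible over $\Q$. These countably many sets cover $\PP_c^m$, and by \ref{compact} finitely many of them do.

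2. By \ref{types}, $c=2a+b$. Lemma \ref{coding}, with $t=1$ and $d_1=2$, attaches a family $x(X,Y)\in\PP_c^m(\Q)$ to each pair of rational matrices of order $2$. Let $\Phi$ be a normal form. We apply (\ref{decode}) to the family $\Phi(x(X,Y))$, taking the first two independent columns of its first matrix as a basis of the image. This defines a normal form $\Psi$ for pairs. It is algebraic if $\Phi$ is, and computable in polynomial time if $\Phi$ is. The result follows from \ref{notalg} and \ref{factor}. \fin

\section{Appendix}

The first values of $\delta(c_0,c_1)$ are the following.
$$
\begin{array}{|c||c|c|c|c|c|c|c|c|}
\hline
c_0\backslash c_1&1&2&3&4&5&6&7&8\\
\hline\hline
1&1&1&1&1&1&1&1&1\\ \hline
2&1&2&1&2&1&2&1&2\\ \hline
3&1&2&3&2&2&3&2&2\\ \hline
4&1&2&3&4&3&4&3&4\\ \hline
5&1&2&3&4&6&4&6&6\\ \hline
6&1&2&3&4&6&9&6&8\\ \hline
7&1&2&3&4&6&9&12&9\\ \hline
8&1&2&3&4&6&9&12&18\\ \hline
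\end{array}
$$

\end{document}
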